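\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,array,booktabs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumpt}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Sset}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{A short proof of local minorization\\
for degenerate diffusions with countable switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng proved that one regular controlled path gives a local Lebesgue
minorization for a degenerate diffusion with countably many
state-dependent regimes. We give a shorter proof, which uses no support
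theorem as an input and no estimate on the derivative of the stochastic
flow. Brouwer's theorem reduces the problem to uniform closeness of a
stochastic flow to a deterministic one. We obtain this closeness by
pulling the Brownian motion toward the origin, in coordinates where the
pull has no effect on the equation. The drift need only be $C^2$ and the
diffusion coefficient $C^3$, in every dimension. Weighted exponential
ergodicity follows under a Lyapunov condition and controlled entrance.
\end{abstract}

\noindent\textbf{Keywords:} Regime-switching diffusion; degenerate noise;
minorization; support theorem; Brouwer's theorem.

\noindent\textbf{2020 Mathematics Subject Classification:} 60J60; 60H10; 60J25.

\section{Introduction}\label{sec:intro}
A regime-switching diffusion is a pair $(X,\Lambda)$ in which
\[
dX_t=b_{\Lambda_{t-}}(X_t)\,dt+\sigma_{\Lambda_{t-}}(X_t)\,dW_t,
\qquad X_t\in\R^d,
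\]
and the regime $\Lambda$ jumps from $i$ to $j$ at rate $q_{ij}(X_t)$.
To apply Harris' theorem to this pair, one needs a nonzero measure that
lies below the transition laws from all nearby initial points.
\citet[Section~2.2]{Cheng} showed that one controlled path provides such
a measure, if its endpoint differential is onto and the required rates
are positive where it switches. The diffusion in each individual regime
may have singular laws. Our aim is to prove this theorem with the basic
tools of It\^o calculus.

Several earlier criteria take their regularization from a single regime:
through densities in \citet{XiZhu}, ellipticity in \citet{Kunwai}, and
small sets in \citet{CloezHairer} and \citet{TongMajda}. For switched
ordinary differential equations, \citet{BakhtinHurth} and \citet{Benaim}
take it from the randomness of the jump times.

The link between regular controls and positive densities goes back to
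\citet{BAL}, who shift the noise in finitely many Cameron--Martin
directions and invert the resulting endpoint map. It is developed within
Malliavin calculus by \citet{AKS}, \citet{HerzogMattingly}, and, for rough
equations, \citet{InahamaPei}. Cheng's proof also inverts a random
endpoint map, and so needs that map to be $C^1$-close to a deterministic
one with positive probability. This is drawn from the Hilbert-space
support theorem of \citet{Aida}, applied to diffeomorphisms of a torus,
and it leads to the hypotheses $b_i\in C^{d+3}$ and $\sigma_i\in C^{d+4}$.

Our strategy is to avoid the inversion. A lower bound on the law needs
only that the endpoint map cover a ball and be Lipschitz. Covering follows
from uniform closeness by Brouwer's theorem. The Lipschitz constant may be
any finite random variable, since it enters the bound through a negative
power. This use of Brouwer's theorem comes from the theory of solid
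controllability; see \citet{AKSS}, \citet{Shirikyan}, and especially
\citet[Lemma~3.5]{Raquepas}. In those works the solution is a continuous
function of the noise path, which is generally false here.

What remains is a support statement in the uniform topology,
Lemma~\ref{lem:support}. Statements of this kind are classical
\citep{StroockVaradhan,Kunita,Aida} and can also be reached through rough
paths \citep{LQZ}. Since this is where the difficulty lies, we prove the
lemma in full. Its ingredients have the following sources. The change of
variables is that of \citet{Doss} and \citet{Sussmann}. For noncommuting
fields, the same exponential map underlies the treatment of Stratonovich
equations and their support by \citet{StroockTaniguchi} and
\citet[Chapter~8]{Stroock}. The orthogonality of stochastic area to the
radial motion is already used by \citet{StroockVaradhan}, and support
theorems are proved by a change of measure in \citet{Mackevicius} and
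\citet{Millet}.

The contributions are the following.
(1)~Theorem~\ref{thm:local} is Cheng's theorem with the same conclusion
and with $b_i\in C^2$, $\sigma_i\in C^3$.
(2)~Its proof needs no inverse function theorem and no likelihood formula
for the switching.
(3)~The support lemma is reduced to one algebraic identity and the usual
Lipschitz estimates.
Besides It\^o's formula, Girsanov's theorem, the Burkholder--Davis--Gundy
and Gronwall inequalities, and Brouwer's theorem, the proof quotes two
textbook facts, stated in Appendix~\ref{app:flow}: differentiability in
the initial point and Kolmogorov's tightness criterion.

Section~\ref{sec:model} contains the statements and derives ergodicity
from minorization. Section~\ref{sec:proof} proves the minorization, and
Section~\ref{sec:example} gives an example and compares the two proofs.
Two analytic lemmas are proved in Appendix~\ref{app}. We do not revisit
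Cheng's coefficient criterion or network model.

\section{Assumptions and main results}\label{sec:model}
\subsection{The model}
We use the setting of \citep{Cheng}. Let $\Sset=\{0,1,2,\dots\}$ be
discrete and $E=\R^d\times\Sset$. The data are $b_i:\R^d\to\R^d$,
$\sigma_i:\R^d\to\R^{d\times m}$, and rates $q_{ij}:\R^d\to[0,\infty)$ for
$j\ne i$, with total rates $q_i=\sum_{j\ne i}q_{ij}$.

\begin{assumpt}[Coefficients and rates]\label{ass:local}
For each $i\in\Sset$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $b_i$ is $C^2$ and $\sigma_i$ is $C^3$;
\item every $q_{ij}$ is continuous, and $q_i$ is bounded on compact sets.
\end{enumerate}
\end{assumpt}

Partition $[0,q_i(x))$ into the intervals
\[
\Gamma_{ij}(x)=\sum_{k<j,\ k\ne i}q_{ik}(x)+[0,q_{ij}(x)),\qquad j\ne i.
\]
Let $W$ be a Brownian motion in $\R^m$, and let $\mathsf N$ be an
independent Poisson measure on $[0,\infty)^2$ with Lebesgue intensity.
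The process $X$ solves the equation of Section~\ref{sec:intro}. The regime
changes from $i$ to $j$ at time $t$ exactly when $\mathsf N$ has an atom
$(t,v)$ whose mark $v$ lies in $\Gamma_{ij}(X_t)$. Interlacing, as in
\citet{XiZhu}, defines a pathwise unique strong Markov process up to a
lifetime $\zeta$. If $\zeta<\infty$, the process leaves every compact
subset of $E$ before $\zeta$. We put
$P_t(z,A)=\PP_z\{t<\zeta,\ (X_t,\Lambda_t)\in A\}$.

For a drift $b$ and a matrix field $\sigma$ with columns $\sigma^{(k)}$,
the Stratonovich drift is
\[
b^\circ=b-\frac12\sum_{k=1}^mD\sigma^{(k)}\sigma^{(k)}.
\]

\subsection{Regular controls and local minorization}
Given $T>0$ and $n\ge0$, let
$\Delta_n(T)=\{\tau\in\R^n:0<\tau_1<\dots<\tau_n<T\}$, with $\tau_0=0$ and
$\tau_{n+1}=T$. For $n=0$ this set is a single point. Regimes
$\iota_0,\dots,\iota_n$ with $\iota_{r-1}\ne\iota_r$ and a vector
$\tau\in\Delta_n(T)$ determine a \emph{schedule} $\lambda=\lambda^\tau$,
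equal to $\iota_r$ on $[\tau_r,\tau_{r+1})$ and to $\iota_n$ at $T$.
The path of a control $u\in L^2([0,T];\R^m)$ from $x$ is the solution of
\begin{equation}\label{eq:control}
\dot\phi_t=b^\circ_{\lambda_t}(\phi_t)+\sigma_{\lambda_t}(\phi_t)u_t,
\qquad\phi_0=x.
\end{equation}
When it exists on $[0,T]$, we write $\mathcal E_{x,T,\lambda}(u)=\phi_T$.
The control is \emph{admissible} if the path exists on $[0,T]$ and
$q_{\iota_{r-1}\iota_r}(\phi_{\tau_r})>0$ for $1\le r\le n$. It is
\emph{regular} if, in addition, the differential
$D_u\mathcal E_{x,T,\lambda}(u)$ maps $L^2$ onto $\R^d$.

\begin{thm}[Local minorization]\label{thm:local}
Let Assumption~\ref{ass:local} hold, and let $\lambda=\lambda^{\tau^*}$ be
a schedule on $[0,T]$ with regimes $\iota_0,\dots,\iota_n$. Suppose that
$u_*\in L^2([0,T];\R^m)$ is admissible and regular from $p\in\R^d$, with
path $\phi$ and endpoint $y_*=\phi_T$. Then for some neighborhood $U$ of
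$p$, some ball $B_*$ centered at $y_*$, and some $c_*>0$,
\begin{equation}\label{eq:local}
P_T\bigl((x,\iota_0),D\times\{\iota_n\}\bigr)\ge c_*\Leb(D\cap B_*)
\end{equation}
for all $x\in U$ and all Borel sets $D\subset\R^d$.
\end{thm}

Since $d\ge1$, Assumption~\ref{ass:local} is implied by the corresponding
assumption in \citep{Cheng}. Nonexplosion is not assumed.

\subsection{Consequence for exponential ergodicity}
\begin{assumpt}[Lyapunov function]\label{ass:lyap}
A function $V:E\to[1,\infty)$ is $C^2$ in $x$ and has compact sublevel
sets $C_R=\{V\le R\}$. The sum $\sum_{j\ne i}q_{ij}(x)|V(x,j)-V(x,i)|$ is
locally bounded on $E$, and for constants $a>0$, $b\ge0$,
\[
b_i\cdot\nabla V(\cdot,i)
+\tfrac12\operatorname{tr}\bigl(\sigma_i\sigma_i^\top D^2V(\cdot,i)\bigr)
+\sum_{j\ne i}q_{ij}\bigl(V(\cdot,j)-V(\cdot,i)\bigr)\le-aV(\cdot,i)+b.
\]
\end{assumpt}

Put $\|\mu\|_V=\sup_{|f|\le V}|\mu(f)|$. The next result is the ergodic
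theorem of \citep[Section~2.3]{Cheng}, under our weaker smoothness
assumption. It follows from Theorem~\ref{thm:local} without a separate
probabilistic entrance lemma.

\begin{thm}[Exponential ergodicity]\label{thm:ergodic}
Let Assumptions~\ref{ass:local} and~\ref{ass:lyap} hold. Suppose that
$(p_*,\ell_*)\in E$ and $R>2b/a$, with $C_R\ne\varnothing$, have these
properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Some control $u_*$ is admissible and regular from $p_*$ for a
schedule $\lambda^*$ on $[0,T_0]$ that starts in $\ell_*$.
\item For each open $U\ni p_*$ there is $T_{\rm a}>0$ such that every
$z\in C_R$ is joined to $U\times\{\ell_*\}$ by a schedule and an admissible
control on $[0,T_{\rm a}]$.
\end{enumerate}
Then $\zeta=\infty$ almost surely, and there is exactly one invariant
probability $\pi$. It satisfies $\pi(V)\le b/a$, and for some $C,c>0$,
\[
\|P_t(z,\cdot)-\pi\|_V\le CV(z)e^{-ct},\qquad t\ge0,\quad z\in E.
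\]
\end{thm}

\begin{proof}
\emph{1. Minorize on $C_R$.}
Let $(y_*,\ell)$ be the terminal state in (i). Choose
$v_1,\dots,v_d\in L^2$ that the endpoint differential sends to the
standard basis. By differentiable dependence of ordinary differential
equations on parameters, the map
$(x,\xi)\mapsto\mathcal E_{x,T_0,\lambda^*}(u_*+\sum_j\xi_jv_j)$ is $C^1$
near $(p_*,0)$, and its $\xi$-derivative there is the identity.
Admissibility and invertibility of this derivative persist nearby. The
implicit function theorem therefore gives an open $U\ni p_*$, from each
point of which an admissible regular control for $\lambda^*$ ends at $y_*$.

Append these controls to those of (ii). Every $z\in C_R$ is then joined to
$(y_*,\ell)$ in time $h=T_{\rm a}+T_0$ by an admissible control. This
control is regular, because variations of its last part already span
$\R^d$. Apply Theorem~\ref{thm:local} at each $z$ and extract a finite
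cover of $C_R$. The resulting balls are concentric, so
$P_h(z,\cdot)\ge\varepsilon\nu$ on $C_R$ for some $\varepsilon\in(0,1)$,
where $\nu$ is the uniform law on the smallest ball, in regime $\ell$.

\emph{2. Apply Harris' theorem.}
This step is standard and follows \citep{Cheng}. Stop the process at
$\theta_k=\inf\{t<\zeta:V(X_t,\Lambda_t)\ge k\}$. The Brownian integrand
and the absolute jump sum are bounded before $\theta_k$, so It\^o's formula
gives
\[
\E_z\bigl[e^{a(t\wedge\theta_k)}
V(X_{t\wedge\theta_k},\Lambda_{t\wedge\theta_k})\bigr]
\le V(z)+\tfrac ba(e^{at}-1).
\]
Hence $\PP_z\{\zeta\le t\}\le\PP_z\{\theta_k\le t\}\to0$, and by Fatou's
lemma
\begin{equation}\label{eq:drift}
P_tV\le e^{-at}V+\tfrac ba(1-e^{-at}).
\end{equation}
Harris' theorem, in the form of
\citet[Theorem~1.2 and Section~3.1]{HairerMattingly}, concerns a Markov
kernel $P$ with $PV\le\gamma V+K$, $\gamma\in(0,1)$, that is minorized on
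$\{V\le R\}$ for some $R>2K/(1-\gamma)$. It gives a unique invariant
probability $\pi$, with $\pi(V)<\infty$ and
$\|P^k(z,\cdot)-\pi\|_V\le C\vartheta^kV(z)$ for some $\vartheta<1$.
It applies to $P=P_h$, for which $2K/(1-\gamma)=2b/a$. Each $\pi P_s$ is
$P_h$-invariant and so equals $\pi$. Integrating \eqref{eq:drift} gives
$\pi(V)\le b/a$, and the bound $P_sV\le(1+b/a)V$ extends the convergence
to all real times.
\end{proof}

\section{Minorization along a regular control}\label{sec:proof}
Fix the data of Theorem~\ref{thm:local}, and let $K$ be the set of points
within distance one of $\phi([0,T])$. Multiply $b_i$ and $\sigma_i$, for
$i\in\{\iota_0,\dots,\iota_n\}$, by a smooth compactly supported function
equal to one near $K$. In this section $b_i,\sigma_i$ denote the truncated
coefficients, while $(X,\Lambda)$ and $P_T$ still refer to the original
process.

Let $\phi^u$ solve \eqref{eq:control} from $p$ with schedule
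$\lambda^{\tau^*}$. Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
\|\phi^u-\phi^v\|_\infty\le Ce^{C\|u\|_{L^1}}\|u-v\|_{L^1}.
\end{equation}
In particular, controls near $u_*$ have paths in $K$, so the truncation
does not change the endpoint differential at $u_*$. For
$\tau\in\Delta_n(T)$, let $Y^{x,\tau}$ solve
\begin{equation}\label{eq:prescribed}
dY_t=b_{\lambda^\tau_t}(Y_t)\,dt+\sigma_{\lambda^\tau_t}(Y_t)\,dW_t,
\qquad Y_0=x.
\end{equation}

\subsection{Prescribing the switches}
One event for the Poisson measure forces every path close to $\phi$
through the required regimes.

\begin{lem}[Forced switching]\label{lem:switch}
There is $\delta\in(0,1)$ with the following property. For each
neighborhood $\mathcal D\subset\Delta_n(T)$ of $\tau^*$ there is
$c_{\mathcal D}>0$ such that, for all $x\in\R^d$ and Borel $D$,
\[
P_T\bigl((x,\iota_0),D\times\{\iota_n\}\bigr)\ge
c_{\mathcal D}\inf_{\tau\in\mathcal D}
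\PP\{\|Y^{x,\tau}-\phi\|_\infty<\delta,\ Y^{x,\tau}_T\in D\}.
\]
\end{lem}

\begin{proof}
For $1\le r\le n$, let $I_r$ be the middle third of
$\Gamma_{\iota_{r-1}\iota_r}(\phi_{\tau_r^*})$. It has positive length by
admissibility. The endpoints of $\Gamma_{ij}$ are finite sums of continuous
functions, so for some $\delta\in(0,1)$,
\[
I_r\subset\Gamma_{\iota_{r-1}\iota_r}(y)
\quad\text{whenever }|y-\phi_{\tau_r^*}|<2\delta,\qquad1\le r\le n.
\]
Given $\mathcal D$, choose open intervals $S_r\ni\tau_r^*$ with
$S_1\times\dots\times S_n\subset\mathcal D$ and
$|\phi_t-\phi_{\tau_r^*}|<\delta$ on $S_r$. Let $\bar q$ bound
$q_{\iota_0},\dots,q_{\iota_n}$ on $K$. Let $\Omega_0$ be the event that
$\mathsf N$ has exactly one atom in each rectangle $S_r\times I_r$ and no
other atom in $[0,T]\times[0,\bar q]$. Then
\[
c_{\mathcal D}:=\PP(\Omega_0)=e^{-\bar qT}\prod_{r=1}^n|S_r|\,|I_r|>0.
\]

Condition on $\mathsf N$; by independence, $W$ remains a Brownian motion.
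On $\Omega_0$ the times of the $n$ atoms form a vector $\tau\in\mathcal D$.
Suppose also that $\|Y^{x,\tau}-\phi\|_\infty<\delta$. While $X$ is in $K$,
marks above $\bar q$ have no effect in the regimes $\iota_r$. By local
pathwise uniqueness, $(X,\Lambda)=(Y^{x,\tau},\iota_0)$ before $\tau_1$.
The mark at $\tau_1$ lies in
$I_1\subset\Gamma_{\iota_0\iota_1}(Y^{x,\tau}_{\tau_1})$, so the regime
becomes $\iota_1$. Repeating this on each interval shows that $\zeta>T$ and
$(X_T,\Lambda_T)=(Y_T^{x,\tau},\iota_n)$. Averaging over $\mathsf N$ gives
the inequality.
\end{proof}

\subsection{From a covering family to the lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $\delta$ from Lemma~\ref{lem:switch}.

\emph{1. Choose a smooth family of controls.}
By regularity there are $v_1,\dots,v_d\in L^2$ that the endpoint
differential sends to the standard basis of $\R^d$. The path $y^\xi$ of
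the control $u_*+\sum_j\xi_jv_j$ then ends at $y_*+\xi+o(|\xi|)$. Together
with \eqref{eq:gronwall}, this gives $\rho>0$ such that, on
$Q=\{\xi\in\R^d:|\xi|\le2\rho\}$,
\begin{equation}\label{eq:good}
\sup_{\xi\in Q}\|y^\xi-\phi\|_\infty<\delta,\qquad
\sup_{\xi\in Q}|y_T^\xi-y_*-\xi|<\rho.
\end{equation}
Condition \eqref{eq:good} is open for the uniform norm on $[0,T]\times Q$.
By \eqref{eq:gronwall}, it survives when $u_*,v_1,\dots,v_d$ are replaced
by close smooth approximations. After a cutoff in $\xi$ outside $Q$, we
obtain $u\in C_c^\infty(\R\times\R^d;\R^m)$ such that the paths of the
controls $u(\cdot,\xi)$ satisfy \eqref{eq:good}.

\emph{2. Realize the family with positive probability.}
Treat time and $\xi$ as state coordinates. On
$\R^{2d+1}\ni(y,t,\xi)$ consider, for $0\le r\le n$, the It\^o coefficients
\[
\widehat b_r=\bigl(b_{\iota_r}(y)+\sigma_{\iota_r}(y)u(t,\xi),\,1,\,0\bigr),
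\qquad\widehat\sigma_r=\bigl(\sigma_{\iota_r}(y),\,0,\,0\bigr).
\]
They satisfy the hypotheses of Appendix~\ref{app:flow}. Let
$\Phi^0,\dots,\Phi^n$ be their stochastic flows, driven by independent
Brownian motions $W^0,\dots,W^n$. Let $\varphi^r$ be the flow of
$\widehat b_r^{\,\circ}=(b^\circ_{\iota_r}+\sigma_{\iota_r}u,1,0)$. All these
flows belong to $\mathcal C=C([0,T]\times\R^{2d+1};\R^{2d+1})$, which we
equip with locally uniform convergence.

For $f=(f^0,\dots,f^n)\in\mathcal C^{n+1}$, define
\[
y_t^\xi(f,x,\tau)=\operatorname{pr}\circ f^n_{s_n}\circ\dots\circ
f^0_{s_0}(x,0,\xi),\qquad s_r=(t\wedge\tau_{r+1}-\tau_r)^+,
\]
where $\operatorname{pr}$ keeps the first $d$ coordinates. Thus $s_r$ is
the time spent in the $r$th visit up to $t$. This expression is jointly
continuous in $(f,x,\tau,t,\xi)$, and at
$(f,x,\tau)=(\varphi,p,\tau^*)$ it is the family of Step~1. Since
$[0,T]\times Q$ is compact, there are open sets
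$\mathcal N_r\ni\varphi^r$ and compact neighborhoods $U$ of $p$ and
$\mathcal D\subset\Delta_n(T)$ of $\tau^*$ such that \eqref{eq:good} holds
for all $f\in\prod_r\mathcal N_r$, $x\in U$, and $\tau\in\mathcal D$.
By independence and Lemma~\ref{lem:support}, the event
\[
A=\{\Phi^r\in\mathcal N_r\text{ for }0\le r\le n\}
\]
has positive probability.

Put $Y^{x,\tau,\xi}=y^\xi(\Phi,x,\tau)$. By \ref{fact:flow} of
Appendix~\ref{app:flow} and the chain rule, $D_\xi Y_T^{x,\tau,\xi}$ is
continuous in $(x,\tau,\xi)$. Hence
\[
L=1+\sup_{(x,\tau,\xi)\in U\times\mathcal D\times Q}
\|D_\xi Y_T^{x,\tau,\xi}\|<\infty\quad\text{almost surely}.
\]
Let $B_*=B(y_*,\rho)$. On $A$, Lemma~\ref{lem:cover} applies to
$\xi\mapsto Y_T^{x,\tau,\xi}$ and gives
\begin{equation}\label{eq:cover}
\int_Q\one_D(Y_T^{x,\tau,\xi})\,d\xi\ge L^{-d}\Leb(D\cap B_*),
\qquad x\in U,\quad\tau\in\mathcal D.
\end{equation}

\emph{3. Remove the control and average.}
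Fix $x\in U$, $\tau\in\mathcal D$, and $\xi\in Q$. The concatenation
$W^\tau_t=\sum_rW^r_{s_r}$ is a Brownian motion. The starting point of the
$r$th flow in the composition is independent of $W^r$, so
$Y^{x,\tau,\xi}$ solves \eqref{eq:prescribed} with $dW_t$ replaced by
$dW_t^\tau+u(t,\xi)\,dt$. By Girsanov's theorem and uniqueness in law,
$Y^{x,\tau,\xi}$ has the law of $Y^{x,\tau}$ under the probability with
density
\[
\exp\Bigl(-\int_0^Tu(t,\xi)\cdot dW_t^\tau
-\frac12\int_0^T|u(t,\xi)|^2\,dt\Bigr).
\]
Since $u$ is smooth, integration by parts bounds this density below by
\[
M=\exp\Bigl(-C-C\sum_{r=0}^n\sup_{t\le T}|W_t^r|\Bigr)>0,
\]
where $C$ depends only on $u$ and $T$. Using the first inequality in
\eqref{eq:good} on $A$, we get
\[
\PP\{\|Y^{x,\tau}-\phi\|_\infty<\delta,\ Y_T^{x,\tau}\in D\}
\ge\E\bigl[M\one_A\one_D(Y_T^{x,\tau,\xi})\bigr].
\]
The left side does not depend on $\xi$. Average over $\xi\in Q$, and apply
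Tonelli's theorem, \eqref{eq:cover}, and Lemma~\ref{lem:switch}. This
proves \eqref{eq:local} with
\[
c_*=\frac{c_{\mathcal D}}{\Leb(Q)}\,\E\bigl[ML^{-d}\one_A\bigr].
\]
The constant is positive because $\PP(A)>0$, $M>0$, and $L<\infty$.
\end{proof}

\section{An example and a comparison}\label{sec:example}
The L\'evy area shows the mechanism of Lemma~\ref{lem:support}. On $\R^3$
take $b=0$, $\sigma^{(1)}=(1,0,-y_2/2)$, and $\sigma^{(2)}=(0,1,y_1/2)$.
Flowing the solution backward for unit time along the field
$\sigma(\cdot)W_t$ produces
\[
Z_t=z+\Bigl(0,\ 0,\ \frac12\int_0^t(W_s^1\,dW_s^2-W_s^2\,dW_s^1)\Bigr).
\]
Uniform smallness of a driving path does not make this area small. Now let
$W$ be the Ornstein--Uhlenbeck process
$dW=-\kappa W\,dt+d\widetilde W$. The drift cancels in the area, which
becomes a martingale with variance at most $t/(4\kappa)$. Thus $W$ and its
area become small together as $\kappa\to\infty$, while the law of $W$ on
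$[0,T]$ stays equivalent to Wiener measure. Identity~\eqref{eq:radial}
below says that this cancellation holds for arbitrary vector fields.

Table~\ref{tab} lists what replaces each part of the original argument.

\begin{table}[ht]
\caption{The two proofs of local minorization.}\label{tab}
\small\centering\smallskip
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.17\linewidth}
>{\raggedright\arraybackslash}p{0.41\linewidth}
>{\raggedright\arraybackslash}p{0.35\linewidth}@{}}
\toprule
Task & Cheng \citep{Cheng} & This paper\\
\midrule
Support & $C^1$ closeness, from Aida's theorem on a torus
& Uniform closeness, proved directly\\[3pt]
Endpoint map & Quantitative inverse theorem and a uniform Jacobian bound
& Brouwer's theorem and a finite random Lipschitz constant\\[3pt]
Change of measure & Orthonormal step directions, truncation, and
identification of shifted solutions
& One Girsanov density, bounded below pathwise\\[3pt]
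Switching times & Two-parameter flows on merging partitions
& Composition of independent flows\\[3pt]
Switching law & Likelihood formula on path space
& One Poisson event\\[3pt]
Smoothness & $b_i\in C^{d+3}$, $\sigma_i\in C^{d+4}$
& $b_i\in C^2$, $\sigma_i\in C^3$\\
\bottomrule
\end{tabular}
\end{table}

\appendix
\section{Analytic lemmas}\label{app}
\subsection{A deterministic covering estimate}
\begin{lem}[Covering]\label{lem:cover}
Let $Q=\{|\xi|\le2\rho\}\subset\R^d$. Suppose that $G:Q\to\R^d$ is
$L$-Lipschitz and $|G(\xi)-y_*-\xi|\le\rho$ on $Q$. Then, for every Borel
set $D$,
\[
\Leb\bigl(D\cap B(y_*,\rho)\bigr)\le L^d\Leb\bigl(G^{-1}(D)\bigr).
\]
\end{lem}

\begin{proof}
For $y\in B(y_*,\rho)$, the continuous map $\xi\mapsto\xi+y-G(\xi)$ sends
$Q$ into itself. By Brouwer's theorem it has a fixed point, at which
$G(\xi)=y$. Hence $D\cap B(y_*,\rho)\subset G(G^{-1}(D))$. An
$L$-Lipschitz map multiplies outer Lebesgue measure by at most $L^d$.
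\end{proof}

\subsection{Uniform support of a stochastic flow}\label{app:flow}
Let $b\in C_b^2(\R^N;\R^N)$ and $\sigma\in C_b^3(\R^N;\R^{N\times m})$,
where $C_b^k$ means bounded with bounded continuous derivatives up to order
$k$. Let $\Phi_t(z)$ solve $dY=b(Y)\,dt+\sigma(Y)\,dW$ from $z$, and let
$\varphi_t(z)$ solve $\dot y=b^\circ(y)$ from $z$. We quote two facts from
\citet[Theorems~4.6.5 and~1.4.7]{Kunita}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{fact:flow}
The solution has a version that is almost surely $C^1$ in $z$, with
$\Phi_t(z)$ and $D_z\Phi_t(z)$ continuous in $(t,z)$. We use this version.
\item\label{fact:tight}
Let $K\subset\R^N$ be a closed cube and $\alpha>N$. Continuous random
fields $R$ on $K$ that satisfy $\E|R(z)|^\alpha\le C$ and
$\E|R(z)-R(z')|^\alpha\le C|z-z'|^\alpha$, with one constant $C$, have a
tight family of laws on $C(K)$.
\end{enumerate}

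\begin{lem}[Support]\label{lem:support}
For every closed cube $K\subset\R^N$ and all $T,\varepsilon>0$,
\[
\PP\Bigl\{\sup_{t\le T,\ z\in K}|\Phi_t(z)-\varphi_t(z)|<\varepsilon\Bigr\}>0.
\]
\end{lem}

\begin{proof}
\emph{1. Change variables.}
For $w\in\R^m$, let $F(w,\cdot)$ be the time-one map of the vector field
$-\sigma(\cdot)w$. Its inverse is $F(-w,\cdot)$, and
\begin{equation}\label{eq:near}
|F(w,y)-y|\le\|\sigma\|_\infty|w|.
\end{equation}
The map $F$ is $C^3$, and its derivatives of orders one to three are
bounded on $\{|w|\le1\}\times\R^N$. Set
$H_k=\partial_{w_k}+\sigma^{(k)}(y)\cdot\nabla_y$. Differentiating
$F(sw,F(-sw,z))=z$ at $s=1$ gives
\begin{equation}\label{eq:radial}
\sum_kw_kH_kF=0.
\end{equation}
Apply $H_l$ to this identity once, and then again:
\[
H_lF+\sum_kw_kH_lH_kF=0,\qquad2H_l^2F+\sum_kw_kH_l^2H_kF=0.
\]
Hence $H_lF=H_l^2F=0$ at $w=0$.

The pair $(W_t,\Phi_t(z))$ has generator
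$\mathcal G=b^\circ\cdot\nabla_y+\frac12\sum_kH_k^2$. By It\^o's formula,
$Z_t(z)=F(W_t,\Phi_t(z))$ solves
\begin{equation}\label{eq:Z}
dZ_t=\beta(W_t,Z_t)\,dt+\gamma(W_t,Z_t)\,dW_t,\qquad Z_0=z,
\end{equation}
where $\beta(w,z)$ and the $k$th column of $\gamma(w,z)$ are the values of
$\mathcal GF$ and $H_kF$ at $(w,F(-w,z))$. These coefficients are bounded
and Lipschitz on $\{|w|\le1\}\times\R^N$. The identities above and
$F(0,y)=y$ give
\begin{equation}\label{eq:three}
\gamma(w,z)w=0,\qquad\gamma(0,z)=0,\qquad\beta(0,z)=b^\circ(z).
\end{equation}

\emph{2. Pull the noise toward zero.}
Let $\theta=T\wedge\inf\{t:|W_t|=1\}$ and $W^*=\sup_{t\le\theta}|W_t|$.
For $\kappa>0$, Girsanov's theorem with a bounded drift gives a
probability $\PP_\kappa$, equivalent to $\PP$, under which
\[
\widetilde W_t=W_t+\kappa\int_0^{t\wedge\theta}W_s\,ds
\]
is a Brownian motion. Solving this linear equation for $W$ yields
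\[
W_t=\int_0^\infty e^{-r}
\bigl(\widetilde W_t-\widetilde W_{(t-r/\kappa)^+}\bigr)\,dr,
\qquad t\le\theta.
\]
Thus $W^*\le1\wedge\int_0^\infty e^{-r}\omega(r/\kappa)\,dr$, where $\omega$
is the modulus of continuity of $\widetilde W$ on $[0,T]$. The law of
$\omega$ under $\PP_\kappa$ does not depend on $\kappa$. With $\alpha=N+2$,
dominated convergence gives
\begin{equation}\label{eq:small}
\eta_\kappa:=\E_\kappa(W^*)^\alpha\longrightarrow0
\qquad(\kappa\to\infty).
\end{equation}

\emph{3. Estimate uniformly in the strength of the pull.}
By the first identity in \eqref{eq:three}, the added drift disappears from
\eqref{eq:Z}:
\[
dZ_t=\beta(W_t,Z_t)\,dt+\gamma(W_t,Z_t)\,d\widetilde W_t.
\]
The coefficients of this equation do not involve $\kappa$. By the other
two identities, $\varphi_t(z)$ solves the same equation with the first
argument of $\beta$ and $\gamma$ set to zero. Up to time $\theta$, the
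integrands for $Z_t(z)-\varphi_t(z)$ are therefore bounded by
$C(W^*+|Z_t(z)-\varphi_t(z)|)$, and those for $Z_t(z)-Z_t(z')$ by
$C|Z_t(z)-Z_t(z')|$. Put
\[
R(z)=\sup_{t\le\theta}|Z_t(z)-\varphi_t(z)|,
\]
a continuous function of $z$. The Burkholder--Davis--Gundy and Gronwall
inequalities, and the Lipschitz dependence of $\varphi$ on $z$, give
\[
\E_\kappa R(z)^\alpha\le C\eta_\kappa,\qquad
\E_\kappa|R(z)-R(z')|^\alpha\le C|z-z'|^\alpha,
\]
with $C$ independent of $\kappa$. By \ref{fact:tight}, the laws of $R|_K$
under $\PP_\kappa$ are tight. By the first bound and \eqref{eq:small},
every limit as $\kappa\to\infty$ is concentrated on the zero function.
Hence $\sup_KR\to0$ in $\PP_\kappa$-probability.

On $\{W^*<1\}$ we have $\theta=T$, and \eqref{eq:near} gives
\[
\sup_{t\le T,\ z\in K}|\Phi_t(z)-\varphi_t(z)|
\le\sup_KR+\|\sigma\|_\infty W^*.
\]
So the event in the statement has $\PP_\kappa$-probability tending to one.
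Since $\PP_\kappa$ is equivalent to $\PP$, its $\PP$-probability is
positive.
\end{proof}

\end{document}
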